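\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Weak limits of stochastic integrals]
{The defect in weak limits of stochastic integrals,
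with an application to transport equations with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_n\to W$ be Wiener processes in unrelated filtrations, and let $V_n$ be predictable integrands with $V_n\weak V$ in $L^2(\Omega\times[0,T])$. Karlsen and Pang proved that $\int V_n\,\d W_n\weak\int V\,\d W$ under three further hypotheses: an $L^p$ bound with $p>2$, a time translation estimate, and predictability of $V$. We describe the limit when none of these is assumed. The process $V$ may anticipate, but it is always forward integrable. Every weak limit of the It\^o integrals equals the forward integral of $V$ plus a defect. The defect is orthogonal to all functionals of $W$, and its norm is bounded by the temporal non-compactness of $V_n$. Conversely, every random variable with these two properties is a defect. We obtain necessary and sufficient conditions for convergence on the integrands, on the filtrations, and on the probability space. The convergence theorem allows infinite dimensional noise with jumps. We apply it to the strong stability of stochastic transport equations.
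\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that Wiener processes $W_n$ converge to $W$, and that $V_n$ is predictable in a filtration $\{\cF^n_t\}$ for which $W_n$ is a Wiener process. No relation between the different filtrations is imposed. This paper concerns the limit
\begin{equation}\label{eq:question}
\int_0^T V_n\,\d W_n\longrightarrow\int_0^T V\,\d W
\end{equation}
when $V_n$ tends to $V$ only weakly in $(\omega,t)$. The question arises when one passes to the limit in stochastic partial differential equations (SPDEs) using a priori bounds alone.

If $V_n\to V$ in probability in $L^2(0,T)$, then \eqref{eq:question} follows from \cite[Lemma 2.1]{DGT}, which builds on \cite{Ben}. The semimartingale theorems of \cite{JMP,KuP} and their recent extensions \cite{SW,Wu} also require a strong temporal topology for the integrands. Karlsen and Pang \cite[Theorem 2.1]{KP} proved \eqref{eq:question}, weakly in $L^2(\Omega)$, for finite dimensional $W_n\to W$ a.s.\ in $C([0,T])$, assuming that
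\begin{equation}\label{eq:KP}
\begin{aligned}
\text{(i)}&\quad V_n\weak V\text{ in }L^p(\Omega\times[0,T])\text{ for some }p>2,\\
\text{(ii)}&\quad \sup_n\Ex\int_h^T|V_n(t)-V_n(t-h)|\,\d t\to0\text{ as }h\downarrow0,\\
\text{(iii)}&\quad V\text{ is predictable in a filtration for which $W$ is Wiener.}
\end{aligned}
\end{equation}
Their examples \cite[Remark 2.2]{KP} show that neither (ii) nor the restriction $p>2$ can simply be deleted. To our knowledge, theirs is the strongest result of this kind on a general probability space.

More is known when the probability space is generated by $W$. In that setting, Bender and Parczewski \cite{BP} proved weak $L^2$ convergence of discrete It\^o and Skorokhod integrals, driven by random walks that approximate $W$, with no temporal compactness. The stability theorems for martingale representations in \cite{BDM,PPS} likewise rely on a representation property in the limit. Such a property is usually unavailable on a space produced by the stochastic compactness method.

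To see what is at stake, consider the equations
\begin{equation}\label{eq:intro-spde}
\d u_n+\Div(b_nu_n)\,\d t=f_n\,\d t+\ep_n\Delta u_n\,\d t+\sigma_n(t,x,u_n)\,\d W_n.
\end{equation}
Their weak formulation contains the integrands $V_n=\int\varphi\,\sigma_n(t,x,u_n)\,\d x$. In \cite{KP}, condition (ii) is obtained by applying It\^o's formula to $\sigma(u_n)$, which uses smoothness of $\sigma$. If $\sigma_n$ is only measurable in $t$ and Lipschitz in $u$, this route is closed. Condition (iii) is a standing assumption on all the weak limits in the applications of \cite{KP}, and it does not follow from (i) and (ii); see Remark \ref{rem:anticipating}.

Our main result, Theorem \ref{thm:main}, assumes only that $V_n\weak V$ in $L^2(\Omega\times[0,T])$. It shows first that the forward integral $\int V\,\d^-W$ of Russo and Vallois \cite{RV} always exists. This integral agrees with the It\^o integral under (iii). The theorem then gives, for every $Y\in L^2(\Omega)$,
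\begin{equation}\label{eq:intro-main}
\limsup_{n\uparrow\infty}\Big|\Ex\Big[Y\Big(\int_0^TV_n\,\d W_n-\int_0^TV\,\d^-W\Big)\Big]\Big|
\le\kappa(V_n)\,\big\|Y-\Ex[Y\mid W]\big\|_{L^2(\Omega)}.
\end{equation}
Here $\kappa(V_n)$, defined in \eqref{eq:kappa}, measures the part of the $L^2$ norm of $V_n$ that escapes to infinite temporal frequency. Conditions (i) and (ii) force $\kappa(V_n)=0$, so \eqref{eq:intro-main} contains the theorem of Karlsen and Pang, without (iii). The second factor vanishes for all functionals of $W$. Hence
\[
\Ex\Big[\int_0^TV_n\,\d W_n\Bigm|W\Big]\weak\int_0^T\Ex[V\mid W]\,\d W
\]
holds with none of the conditions \eqref{eq:KP}. The theorem also covers cylindrical and Poisson noise, and allows conditioning on initial data.

The estimate \eqref{eq:intro-main} is attained for every $Y$ on every probability space (Theorem \ref{thm:optimal}). For Wiener noise we obtain three exact criteria for convergence.
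\begin{itemize}
\item It holds for all realisations of given laws, along all subsequences, if and only if the laws of $V_n$ are tight in $L^2(0,T)$. Weak convergence in $L^1(\Omega;L^2(0,T))$ is then enough (Theorem \ref{thm:L1}).
\item It holds for all integrands, along all subsequences, if and only if $\kappa$ vanishes on the Kunita--Watanabe integrands of each test variable (Corollary \ref{cor:main}).
\item It holds for all integrands, filtrations and $W_n\to W$ if and only if the probability space is generated by $W$ (Corollary \ref{cor:main} and Theorem \ref{thm:optimal}).
\end{itemize}

Several ingredients come from earlier work. One-sided temporal regularisation is used in \cite{Ben,DGT,KP}. Testing against strongly convergent functionals of the noise is the method of \cite{BP}, and the sufficiency in the third criterion is a continuous time counterpart of their result. The test variable is represented as a stochastic integral in the first version of the note \cite{KP0}; our estimate measures how that representation depends on $n$. Limit martingales orthogonal to $W$ are familiar from stable convergence \cite{Jac}, and the product form of the estimate is modelled on compensated compactness \cite{Ger,Tar}. The contributions here are the forward integrability of arbitrary weak limits, the defect estimate on a general probability space, and the converse statements.

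Section \ref{sec:main} contains the main theorem. Section \ref{sec:L1} lowers the integrability in $\omega$ and proves the tightness criterion. Section \ref{sec:optimal} constructs all possible defects, and Section \ref{sec:ste} treats \eqref{eq:intro-spde}.

\section{Main convergence result}\label{sec:main}

We fix a complete probability space $(\Omega,\cF,\Pb)$. All filtrations are complete and right-continuous. Let $J=\{1,\dots,k\}$ or $J=\N$, let $e_j$ be the unit vectors of $\ell^2(J)$, and set
\[
H=L^2(0,T;\ell^2(J)),\qquad \HH=L^2(\Omega;H).
\]
We write $(\cdot,\cdot)_H$ and $|\cdot|_H$ in $H$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ in $\HH$, and $\|\cdot\|_2$ in $L^2(\Omega)$. Operators on $H$ act on $\HH$ pathwise. Our stochastic integrals are scalar. Matrix-valued integrands with entries in a Banach space $X$ reduce to this case by pairing each row with $\beta\in X^*$, as in \cite{KP}.

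\smallskip\noindent\emph{The noise.}
A \emph{noise} for a filtration is a family $W=(W^j)_{j\in J}$ of c\`adl\`ag square integrable martingales, starting at zero, such that each $W^i(t)W^j(t)-\delta_{ij}t$ is a martingale. The integral $\int_0^TF\,\d W=\sum_j\int_0^TF^j\,\d W^j$ is then an isometry from the predictable elements of $\HH$ into $L^2(\Omega)$. Examples are finite dimensional and cylindrical Wiener processes, and compensated Poisson random measures with intensity $\d t\,\nu(\d z)$, expanded in an orthonormal basis of $L^2(\nu)$.

Throughout, $W_n$ is a noise for $\{\cF^n_t\}$, $W$ is a noise for its own filtration, and
\begin{equation}\label{eq:noise}
W_n^j(t)\to W^j(t)\quad\text{in probability, for all $j\in J$, $t\in[0,T]$.}
\end{equation}
All these variables have second moment $t$, so the convergence holds in $L^2(\Omega)$.

We also fix a $\sigma$-algebra $\cI\subset\cF$ of initial information, such that
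\begin{equation}\label{eq:initial}
\Ex[\alpha\mid\cF^n_0]\to\alpha\quad\text{in $L^2(\Omega)$, for all }\alpha\in L^\infty(\cI).
\end{equation}
The trivial $\sigma$-algebra always qualifies. So does $\sigma(u_0)$, if $u_0$ is the limit in probability of $\cF_0^n$-measurable variables with values in a separable metric space. Let $\{\cG_t\}$ be the filtration generated by $\cI$ and $W$. Then $W$ is a noise for $\{\cG_t\}$. To see this, test the martingale identities for $W_n$ against $\Ex[\alpha\mid\cF^n_0]\,\phi_n$, where $\phi_n$ is a fixed bounded continuous function of finitely many past values of $W_n$, and pass to the limit.

A \emph{monomial} is a random variable
\begin{equation}\label{eq:monomial}
Y=\alpha\prod_{i=1}^m\big(W^{j_i}(t_i)-W^{j_i}(s_i)\big),\qquad 0\le s_1<t_1\le s_2<\dots<t_m\le T,
\end{equation}
with $m\ge0$ and $\alpha\in L^\infty(\cI)$. Let $\cC$ be the closed span of the monomials in $L^2(\Omega)$. It\^o's chaos expansions \cite{Ito51,Ito56} give
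\begin{equation}\label{eq:chaos}
\cC=L^2(\Omega,\cG_T,\Pb)
\end{equation}
if $W$ is independent of $\cI$ and is a Wiener process, a compensated Poisson measure, or an independent pair of these. In the Wiener case the independence from $\cI$ is automatic, by L\'evy's characterisation.

\smallskip\noindent\emph{The forward integral.}
For $0<h\le1$, let $\pi_h$ be the projection of $\ell^2(J)$ onto the coordinates $j\le1/h$. For fixed $t\in[0,T]$, put
\[
w_h(s)=\one_{[0,t]}(s)\,\pi_h\frac{W((s+h)\wedge t)-W(s)}{h},\qquad S_h(F)=(F,w_h)_H.
\]
This defines $S_h(F)$ for any $H$-valued random variable $F$, adapted or not. The forward integral is
\[
\int_0^tF\,\d^-W=\lim_{h\downarrow0}S_h(F),
\]
whenever the limit exists in probability. For finite $J$ this is the regularisation of \cite{RV}.

\smallskip\noindent\emph{Non-compactness in time.}
Fix an orthonormal basis of $H$. Let $P_N$ be the projection onto its first $N$ vectors, and $Q_N=I-P_N$. For a bounded sequence $F_n$ in $\HH$, define
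\begin{equation}\label{eq:kappa}
\kappa(F_n)=\lim_{N\uparrow\infty}\limsup_{n\uparrow\infty}\|Q_NF_n\|.
\end{equation}
This is a seminorm on bounded sequences, and it does not increase along subsequences. If $K$ is a compact operator on $H$, then $\|Q_NK\|\to0$. Therefore
\begin{equation}\label{eq:kappa-prop}
\kappa(F_n)\le\limsup_n\|F_n-KF_n\|,\qquad \kappa(BF_n)\le\|B\|\,\kappa(F_n)
\end{equation}
for compact $K$ and bounded $B$. For the second inequality, write $B=BP_M+BQ_M$ and let $M\uparrow\infty$. The first shows that $\kappa$ does not depend on the basis. Note that $\kappa$ ignores oscillations in $\omega$: it vanishes on all bounded sequences of the form $\zeta_n(\omega)f(t)$.

Finally, for $Y\in L^2(\Omega)$, let $D_nY$ be the unique $\{\cF^n_t\}$-predictable element of $\HH$ such that
\begin{equation}\label{eq:Dn}
\Ex\Big[Y\int_0^TF\,\d W_n\Big]=\langle D_nY,F\rangle\quad\text{for all $\{\cF^n_t\}$-predictable }F\in\HH.
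\end{equation}
This is the Kunita--Watanabe integrand of $Y$. It exists by the Riesz theorem, and $\|D_nY\|\le\|Y\|_2$.

\begin{theorem}[Weak limits of stochastic integrals]\label{thm:main}
Assume \eqref{eq:noise} and \eqref{eq:initial}. Let $V_n$ be $\{\cF^n_t\}$-predictable, and suppose that $V_n\weak V$ in $\HH$. Fix $t\in[0,T]$.
\begin{itemize}
\item[(a)] The forward integral $\int_0^tV\,\d^-W$ exists as a strong limit in $L^2(\Omega)$. It equals the It\^o integral if $V$ is predictable in a filtration for which $W$ is a noise.
\item[(b)] For every $Y\in L^2(\Omega)$,
\begin{equation}\label{eq:defect}
\begin{aligned}
\limsup_{n\uparrow\infty}\Big|\Ex\Big[Y\Big(\int_0^tV_n\,\d W_n-\int_0^tV\,\d^-W\Big)\Big]\Big|
&\le\kappa(V_n)\,\kappa(D_nY)\\
&\le\kappa(V_n)\,\dist(Y,\cC).
\end{aligned}
\end{equation}
\item[(c)] If \eqref{eq:chaos} holds, then $\widehat V=\Ex[V\mid\cG_T]$ is $\{\cG_t\}$-predictable, and
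\[
\Ex\Big[\int_0^tV_n\,\d W_n\Bigm|\cG_T\Big]\weak\int_0^t\widehat V\,\d W\quad\text{in }L^2(\Omega).
\]
\end{itemize}
\end{theorem}

The following lemma takes the place of the translation estimate. Call a bounded sequence $F_n$ in $\HH$ \emph{regular} if $\lim_n\|P_NF_n\|$ exists for every $N$. By a diagonal argument, every bounded sequence has a regular subsequence.

\begin{lem}\label{lem:regular}
Let $F_n$ be regular. Let $K_i$ be compact operators on $H$ with $\sup_i\|K_i\|<\infty$ and $K_if\to0$ for every $f\in H$. Then
\[
\lim_{i\uparrow\infty}\limsup_{n\uparrow\infty}\|K_iF_n\|=0.
\]
\end{lem}

\begin{proof}
Let $C=\sup_n\|F_n\|$. The numbers $a_N=\lim_n\|P_NF_n\|^2$ increase to some $a\le C^2$. For $M>N$,
\[
\|K_iF_n\|\le C\|K_iP_N\|+\|K_i\|\,\|(P_M-P_N)F_n\|+C\|K_iQ_M\|.
\]
Let $n\uparrow\infty$ and then $M\uparrow\infty$. Since $K_i$ is compact, $\|K_iQ_M\|\to0$, and so
\[
\limsup_n\|K_iF_n\|\le C\|K_iP_N\|+\|K_i\|\,(a-a_N)^{1/2}.
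\]
The first term vanishes as $i\uparrow\infty$, because $P_N$ has finite rank. Now let $N\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M_n(F)=\int_0^tF\,\d W_n$. Define $w_{n,h}$ and $S_{n,h}$ like $w_h$ and $S_h$, with $W_n$ in place of $W$. There are six steps.

\smallskip\noindent\emph{1. Temporal regularisation.}
Set
\[
R_hf(r)=\frac1h\int_{(r-h)^+}^r\pi_hf(s)\,\d s,\qquad f\in H.
\]
Each $R_h$ is a compact contraction on $H$ that preserves predictability, and $R_hf\to f$ as $h\downarrow0$. By the stochastic Fubini theorem,
\begin{equation}\label{eq:fubini}
M_n(R_hF)=S_{n,h}(F)\quad\text{for $\{\cF^n_t\}$-predictable }F\in\HH.
\end{equation}
The same identity holds for $W$ in any filtration for which it is a noise. Together with the It\^o isometry, it gives the second assertion of (a).

\smallskip\noindent\emph{2. The weak limit for fixed $h$.}
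By \eqref{eq:noise} and dominated convergence in $s$, we have $w_{n,h}\to w_h$ strongly in $\HH$. Thus, for bounded $Y$,
\[
\Ex[YM_n(R_hV_n)]=\langle V_n,Yw_{n,h}\rangle\to\langle V,Yw_h\rangle=\Ex[YS_h(V)].
\]
Since $\|M_n(R_hV_n)\|_2\le\|V_n\|$ is bounded, it follows that $S_h(V)\in L^2(\Omega)$ and
\begin{equation}\label{eq:fixed-h}
M_n(R_hV_n)\weak S_h(V)\quad\text{in }L^2(\Omega).
\end{equation}

\smallskip\noindent\emph{3. Existence of the forward integral.}
Take a regular subsequence of $V_n$. By \eqref{eq:fixed-h}, weak lower semicontinuity and the isometry,
\[
\|S_h(V)-S_{h'}(V)\|_2\le\limsup_n\|(R_h-R_{h'})V_n\|
\]
along this subsequence. For any $h_i,h_i'\downarrow0$, Lemma \ref{lem:regular} applies to $K_i=R_{h_i}-R_{h_i'}$. Hence $S_h(V)$ is Cauchy in $L^2(\Omega)$ as $h\downarrow0$. This proves (a).

\smallskip\noindent\emph{4. A formula for the defect.}
Consider any subsequence along which $V_n$ is regular and $M_n(V_n)\weak M$ in $L^2(\Omega)$. Put
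\[
\mathfrak d=M-\int_0^tV\,\d^-W,\qquad G_n=\one_{[0,t]}D_nY.
\]
By \eqref{eq:Dn} and \eqref{eq:fixed-h},
\[
\Ex[Y(M-S_h(V))]=\lim_n\langle G_n,V_n-R_hV_n\rangle.
\]
Take $h=1/N$ and split
\[
\langle G_n,V_n-R_{1/N}V_n\rangle=\langle Q_NG_n,Q_NV_n\rangle+\langle G_n,(P_N-R_{1/N})V_n\rangle.
\]
Lemma \ref{lem:regular}, with $K_N=P_N-R_{1/N}$, disposes of the last term. Using Step 3, we obtain
\begin{equation}\label{eq:formula}
\lim_{N\uparrow\infty}\limsup_{n\uparrow\infty}\big|\Ex[Y\mathfrak d]-\langle Q_NG_n,Q_NV_n\rangle\big|=0.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:kappa-prop} give
\[
|\Ex[Y\mathfrak d]|\le\kappa(V_n)\,\kappa(G_n)\le\kappa(V_n)\,\kappa(D_nY).
\]
The subsequence can be chosen to realise the upper limit in \eqref{eq:defect}. This proves the first inequality in (b).

\smallskip\noindent\emph{5. Monomials do not see the defect.}
The map $Y\mapsto\kappa(D_nY)$ is a seminorm bounded by $\|Y\|_2$. To finish (b), it is enough to show that it vanishes on each monomial \eqref{eq:monomial}. Define $Y_n$ by the same formula, with $W_n$ in place of $W$ and $\alpha_n=\Ex[\alpha\mid\cF_0^n]$ in place of $\alpha$. Then $Y_n\to Y$ in probability. Successive conditioning gives
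\[
\Ex Y_n^2=\Ex\alpha_n^2\prod_i(t_i-s_i)\to\Ex\alpha^2\prod_i(t_i-s_i)=\Ex Y^2.
\]
Hence $Y_n\to Y$ in $L^2(\Omega)$, and $\kappa(D_nY)=\kappa(D_nY_n)$.

If $m=0$, then $D_nY_n=0$. If $m\ge1$, let $\Pi_n$ be the product $Y_n$ with its last factor removed. It is $\cF^n_{s_m}$-measurable, so $Y_n$ is the It\^o integral of $\Pi_n\one_{(s_m,t_m]}e_{j_m}$. By the isometry,
\[
D_nY_n=\Pi_n\one_{(s_m,t_m]}e_{j_m}.
\]
These variables take values in one fixed line of $H$. Taking $K$ in \eqref{eq:kappa-prop} to be the projection onto that line gives $\kappa(D_nY_n)=0$.

\smallskip\noindent\emph{6. Conditioning.}
Assume \eqref{eq:chaos}, and let $g\in H$ vanish outside $[0,r]$. We claim that
\begin{equation}\label{eq:adapted}
(\widehat V,g)_H=\Ex[(V,g)_H\mid\cG_r].
\end{equation}
Both sides lie in $\cC$, so it suffices to test against a monomial $Y$. After splitting the last increment at $r$, we may assume that either $Y$ is $\cG_r$-measurable, or $m\ge1$ and $s_m\ge r$. In the first case both sides give $\Ex[Y(V,g)_H]$. In the second case $\Ex[Y\mid\cG_r]=0$, so the right side gives zero. The left side gives
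\[
\Ex[Y(V,g)_H]=\lim_n\Ex[Y_n(V_n,g)_H]=0,
\]
because $(V_n,g)_H$ is $\cF^n_r$-measurable. This proves \eqref{eq:adapted}.

Consequently $R_h\widehat V$ is continuous and $\{\cG_t\}$-adapted, and its limit $\widehat V$ in $\HH$ is predictable. Since $w_h$ is $\cG_T$-measurable, $\Ex[S_h(V)\mid\cG_T]=S_h(\widehat V)$. Letting $h\downarrow0$ gives
\[
\Ex\Big[\int_0^tV\,\d^-W\Bigm|\cG_T\Big]=\int_0^t\widehat V\,\d W.
\]
Now (c) follows from (b), applied to $Y\in L^2(\Omega,\cG_T,\Pb)=\cC$.
\end{proof}

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:conv}
\int_0^tV_n\,\d W_n\weak\int_0^tV\,\d^-W\quad\text{in $L^2(\Omega)$, for all }t\in[0,T],
\end{equation}
under any one of the following conditions:
\begin{itemize}
\item[(a)] $J$ is finite, $\{|V_n|^2\}$ is uniformly integrable on $\Omega\times[0,T]$, and \eqref{eq:KP}-(ii) holds;
\item[(b)] \eqref{eq:chaos} holds and $\cF=\cG_T$;
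\item[(c)] $\kappa(D_nY)=0$ for every $Y\in L^2(\Omega)$.
\end{itemize}
If (c) fails, then \eqref{eq:conv} fails along some subsequence, for some weakly convergent predictable integrands.
\end{cor}

\begin{proof}
Cases (b) and (c) follow at once from \eqref{eq:defect}. In case (a), extend $V_n$ by zero to negative times. Then $V_n-V_n(\cdot-s)\to0$ in $L^1(\Omega\times[0,T])$ as $s\downarrow0$, uniformly in $n$. The squares of these differences are uniformly integrable, so the same convergence holds in $\HH$. For small $h$ we have $\pi_h=I$, and \eqref{eq:kappa-prop} gives
\[
\kappa(V_n)\le\sup_n\|V_n-R_hV_n\|\le\sup_n\sup_{s\le h}\|V_n-V_n(\cdot-s)\|\to0.
\]

Suppose now that $\kappa(D_nY)=c>0$. Along a relabelled subsequence we have $\|Q_ND_nY\|\ge c/2$ for all $n\ge N$. Put $V_n=D_nY$ and $t=T$. Thin the subsequence so that $V_n$ converges weakly and Step 4 applies. Then \eqref{eq:formula} gives $\Ex[Y\mathfrak d]\ge c^2/4$.
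\end{proof}

Case (a) contains \cite[Theorems 2.1 and 3.1]{KP}. Case (c) contains the classical result for a fixed noise and filtration, in which $D_nY$ does not depend on $n$.

\begin{remark}\label{rem:anticipating}
The forward integral is needed even under \eqref{eq:KP}-(i),(ii). Take the following independent objects: a real Wiener process $W$, symmetric signs $\eta,\eta_1,\eta_2,\dots$, and uniform variables $\vartheta_1,\vartheta_2,\dots$ on $(0,1)$. Fix a Borel injection $\gamma:C([0,T])\to(0,1)$. Define integrands, constant in time, by
\[
V_n=\eta\,\one_{\{\vartheta_n\le\gamma(W)\}}+\eta_n\one_{\{\vartheta_n>\gamma(W)\}}.
\]
Given $W$, each $V_n$ is a symmetric sign, so $V_n$ is independent of $W$. Thus $W_n=W$ is a Wiener process in the filtration generated by $V_n$ and $W$.

Given $(\eta,W)$, the $V_n$ are independent with mean $V=\eta\gamma(W)$. Hence $V_n\weak V$ in $L^p$ for every finite $p$. But $|V|$ determines the entire path of $W$, so $W$ is not a semimartingale in any filtration to which $V$ is adapted. Corollary \ref{cor:main} applies nevertheless, with limit $\int_0^tV\,\d^-W=VW(t)$.
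\end{remark}

\section{An extension to the non-reflexive space \texorpdfstring{$L^1(\Omega;H)$}{L1}}\label{sec:L1}

We now drop the second moment in $\omega$ and identify the optimal replacement for \eqref{eq:KP}-(i),(ii). We use three standard facts.
\begin{itemize}
\item A weakly convergent sequence in $L^1(\Omega;H)$ has uniformly integrable norms \cite[Section IV.2]{DU}.
\item For predictable $F$, Lenglart's inequality \cite[Section IV.4]{RY} gives
\begin{equation}\label{eq:lenglart}
\Ex\sup_{t\le T}\Big|\int_0^tF\,\d W_n\Big|\le3\,\Ex|F|_H.
\end{equation}
\item A sequence $V_n$ that is bounded in probability in $H$ has tight laws if and only if $\sup_n\Pb(|Q_NV_n|_H>\delta)\to0$ as $N\uparrow\infty$, for each $\delta>0$.
\end{itemize}

\begin{theorem}[Tightness criterion]\label{thm:L1}
Assume \eqref{eq:noise}. Let $V_n$ be $\{\cF^n_t\}$-predictable, with $V_n\weak V$ in $L^1(\Omega;H)$. Then $\int_0^tV\,\d^-W$ exists as a strong limit in $L^1(\Omega)$, for every $t\in[0,T]$.
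\begin{itemize}
\item[(a)] If the laws of $V_n$ are tight on $H$, then
\begin{equation}\label{eq:L1conv}
\int_0^tV_n\,\d W_n\weak\int_0^tV\,\d^-W\quad\text{in }L^1(\Omega).
\end{equation}
\item[(b)] Suppose that the $W_n$ are $\R^k$-valued Wiener processes and that the laws of $V_n$ are not tight. Then some subsequence of $(V_n,W_n)$ has copies on another probability space for which the hypotheses in the first two sentences hold, the noises converge a.s.\ in $C([0,T];\R^k)$, and \eqref{eq:L1conv} fails at $t=T$.
\end{itemize}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof.

\smallskip\noindent\emph{1. Truncation.}
For $r\in\N$, put
\[
\tau_n^r=\inf\Big\{s:\int_0^s|V_n|^2\ge r^2\Big\}\wedge T,\qquad V_n^r=V_n\one_{[0,\tau_n^r]}.
\]
Then $|V_n^r|_H\le r$ and
\[
\Ex|V_n-V_n^r|_H\le\ep(r):=\sup_n\Ex\big[|V_n|_H\one_{\{|V_n|_H\ge r\}}\big],
\]
where $\ep(r)\to0$ as $r\uparrow\infty$. By \eqref{eq:lenglart}, the variables $M_n(V_n)$ and $M_n(R_hV_n)$ are within $3\ep(r)$, in $L^1(\Omega)$, of variables with $L^2$ norm at most $r$. They are therefore uniformly integrable. Also, \eqref{eq:fubini} holds for $F=V_n$, by letting $r\uparrow\infty$.

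From any subsequence, extract a further one along which $V_n^r\weak V^r$ in $\HH$ for every $r$. Then $\Ex|V-V^r|_H\le\ep(r)$. By \eqref{eq:fixed-h} and \eqref{eq:lenglart},
\[
\Ex|S_h(V^{r'})-S_h(V^r)|\le3\ep(r')+3\ep(r).
\]
As $r'\uparrow\infty$, $S_h(V^{r'})\to S_h(V)$ in probability. Fatou's lemma gives
\[
\sup_h\Ex|S_h(V)-S_h(V^r)|\le3\ep(r).
\]
By Theorem \ref{thm:main}(a), each $S_h(V^r)$ converges in $L^2(\Omega)$ as $h\downarrow0$. Hence $S_h(V)$ converges in $L^1(\Omega)$. Moreover, for bounded $Y$, \eqref{eq:defect} yields
\begin{equation}\label{eq:trunc}
\limsup_n\Big|\Ex\Big[Y\Big(M_n(V_n)-\int_0^tV\,\d^-W\Big)\Big]\Big|\le6\ep(r)\|Y\|_{L^\infty}+\kappa(V_n^r)\|Y\|_2
\end{equation}
along the subsequence.

\smallskip\noindent\emph{2. Sufficiency of tightness.}
If $\mathcal K\subset H$ is compact, so is $\mathcal K'=\{f\one_{[0,s]}:f\in\mathcal K,\ s\in[0,T]\}$. Since $V_n\in\mathcal K$ implies $V_n^r\in\mathcal K'$,
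\[
\|Q_NV_n^r\|^2\le\sup_{f\in\mathcal K'}|Q_Nf|_H^2+r^2\,\Pb(V_n\notin\mathcal K).
\]
Tightness therefore gives $\kappa(V_n^r)=0$. Letting $r\uparrow\infty$ in \eqref{eq:trunc} proves (a), because the initial subsequence was arbitrary.

\smallskip\noindent\emph{3. Necessity of tightness.}
Take $t=T$. If tightness fails, there are $\delta>0$ and a relabelled subsequence such that
\begin{equation}\label{eq:nontight}
\Pb(|Q_NV_n|_H>\delta)>\delta\quad\text{for all }n\ge N.
\end{equation}
Identify $V_n$ with its sequence of coefficients in the basis of $H$. The triples $(V_n,W_n,M_n(V_n))$ are tight in $\R^\N\times C([0,T];\R^k)\times\R$. By Skorokhod's theorem, a subsequence has copies that converge a.s.\ to some $(V,W,M)$. We use the same letters for the copies.

Each $W_n$ is a Wiener process in the filtration generated by $W_n$ and $\int_0^\cdot V_n\,\d s$, since this is a property of the joint law. In that filtration $V_n=\lim_hR_hV_n$ is predictable. The third component is still $M_n(V_n)$, since both are the limit in probability of $S_{n,h}(V_n)$ as $h\downarrow0$.

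The coefficients of $V_n$ converge a.s., and $|V_n|_H$ is uniformly integrable. Splitting test elements as $P_NG+Q_NG$ shows that $V_n\weak V$ in $L^1(\Omega;H)$. The same splitting of $w_h$ shows that $S_{n,h}(V_n)\to S_h(V)$ in probability. By the uniform integrability from Step 1,
\[
M_n(V_n)\to M,\qquad M_n(R_hV_n)\to S_h(V)\qquad\text{in }L^1(\Omega).
\]

Suppose that \eqref{eq:L1conv} holds, so that $M=\int_0^TV\,\d^-W$. The continuous martingales $X_{n,h}=\int_0^\cdot(V_n-R_hV_n)\,\d W_n$ then satisfy
\[
\lim_{h\downarrow0}\lim_{n\uparrow\infty}\Ex|X_{n,h}(T)|=0.
\]
Stop $X_{n,h}$ when its modulus reaches $a>0$. Doob's and Chebyshev's inequalities give
\[
\Pb(|V_n-R_hV_n|_H>\delta/2)\le\frac{\Ex|X_{n,h}(T)|}{a}+\frac{4a^2}{\delta^2}.
\]
Choosing first $a$ and then $h$, we make the left side less than $\delta/2$ for all large $n$. Finally,
\[
|Q_NV_n|_H\le|V_n-R_hV_n|_H+\|Q_NR_h\|\,|V_n|_H,
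\]
and $\|Q_NR_h\|\to0$ as $N\uparrow\infty$. This contradicts \eqref{eq:nontight}.
\end{proof}

\section{Optimality of the defect estimate}\label{sec:optimal}

In this section $W$ is an $\R^k$-valued Wiener process on an arbitrary complete probability space, and $\cI$ is trivial. We do not enlarge the space. By \eqref{eq:defect}, every weak limit point $\mathfrak d$ of $\int_0^TV_n\,\d W_n-\int_0^TV\,\d^-W$ satisfies
\begin{equation}\label{eq:ball}
\Ex[\mathfrak d\mid W]=0,\qquad\|\mathfrak d\|_2\le\kappa(V_n).
\end{equation}
The next theorem shows that there are no other restrictions.

\begin{theorem}[All defects occur]\label{thm:optimal}
\leavevmode
\begin{itemize}
\item[(a)] Let $\xi\in L^2(\Omega)$ with $\Ex[\xi\mid W]=0$. There are Wiener processes $W_n\to W$ a.s.\ in $C([0,T];\R^k)$, and integrands $V_n\weak0$ in $\HH$, predictable in the natural filtration of $W_n$ and satisfying \eqref{eq:KP}-(ii), such that
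\[
\kappa(V_n)=\|\xi\|_2,\qquad\int_0^TV_n\,\d W_n\to\xi\quad\text{in }L^2(\Omega).
\]
\item[(b)] Suppose that $A\in\cF\setminus\cG_T$. Let $f_n\weak0$ in $H$ be deterministic, with $|f_n|_H=1$. There are Wiener processes $W_n\to W$ in $L^2(\Omega;C([0,T];\R^k))$ such that
\[
\inf_n\Ex\Big[\one_A\int_0^Tf_n\,\d W_n\Big]>0.
\]
\end{itemize}
\end{theorem}

Taking $\xi=Y-\Ex[Y\mid W]$ in (a) gives equality throughout \eqref{eq:defect}, for any prescribed $Y$. Part (b) applies to the uniformly bounded sequence $f_n(t)=\sqrt{2/T}\sin(2\pi nt/T)e_1$, and the proof shows that $W_n\to W$ a.s.\ in that case. Together with Corollary \ref{cor:main}(b), this shows that the translation estimate can be deleted from \cite[Theorem 2.1]{KP} on a given probability space \emph{if and only if} that space is generated by $W$.

The examples in \cite[Remark 2.2]{KP} replace one Gaussian coordinate of $W$ by an independent normal variable. We use the same replacement, but build the new coordinate so that it encodes a prescribed random variable. Wiener processes that are close to a given one and generate more information also appear in \cite{Em}.

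\begin{lem}\label{lem:coupling}
Let $f\in H$ with $|f|_H=1$, and set
\[
\bar f(t)=\int_0^tf\,\d s,\qquad\Gamma=\int_0^Tf\,\d W,\qquad B=W-\Gamma\bar f.
\]
Let $\zeta$ be a real random variable with finitely many values. There is a standard normal variable $Z$ on $\Omega$, independent of $B$, such that $\zeta=q(B,Z)$ a.s., where $q$ is Borel and nondecreasing in its second argument. The process $W'=B+Z\bar f$ is Wiener, $\int_0^Tf\,\d W'=Z$, and $\zeta$ is a.s.\ a function of $W'$.
\end{lem}

\begin{proof}
The jointly Gaussian variables $B$ and $\Gamma$ are uncorrelated, hence independent. Let $z_1<\dots<z_m$ be the values of $\zeta$, and let $\Phi$ be the normal distribution function. Put $X=i+\Phi(\Gamma)$ on $\{\zeta=z_i\}$.

The variable $X$ determines $\Gamma$, whose conditional law given $B$ is normal. So the conditional distribution function $\Psi(B,\cdot)$ of $X$ given $B$ is a.s.\ continuous. It follows that $U=\Psi(B,X)$ is uniform and independent of $B$, and that $X$ is a.s.\ the $U$-quantile of $\Psi(B,\cdot)$. Set $Z=\Phi^{-1}(U)$. Since $\zeta=z_{\lfloor X\rfloor}$, this gives the function $q$.

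The pairs $(B,Z)$ and $(B,\Gamma)$ have the same law, and hence so do $(W',Z)$ and $(W,\Gamma)$. Thus $W'$ is Wiener and $Z=\int_0^Tf\,\d W'$. In particular, $Z$ and $B=W'-Z\bar f$ are functions of $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
In both parts $W_n$ is the process $W'$ of Lemma \ref{lem:coupling} for some $f_n$ and $\zeta_n$, with its natural filtration $\{\cF^n_t\}$. We write $B_n,Z_n,\Gamma_n$ for the associated variables. Since $W_n-W=(Z_n-\Gamma_n)\bar f_n$,
\begin{equation}\label{eq:close}
\Ex\sup_t|W_n(t)-W(t)|^2\le4\sup_t|\bar f_n(t)|^2.
\end{equation}

\smallskip\noindent\emph{1. Proof of (a).}
Choose finitely valued $\zeta_n\to\xi$ in $L^2(\Omega)$. Put $t_n=T(1-2^{-n})$ and $f_n=(T-t_n)^{-1/2}\one_{(t_n,T]}e_1$. The right side of \eqref{eq:close} is summable, so $W_n\to W$ uniformly a.s. Moreover, $W_n=W$ on $[0,t_n]$, so $\cF^n_{t_n}=\cG_{t_n}$.

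Since $\zeta_n$ is $\cF^n_T$-measurable, It\^o's representation theorem provides a predictable $V_n$, vanishing on $[0,t_n]$, such that
\[
\int_0^TV_n\,\d W_n=\zeta_n-\Ex[\zeta_n\mid\cG_{t_n}]=\zeta_n-\Ex[\zeta_n-\xi\mid\cG_{t_n}]\to\xi\quad\text{in }L^2(\Omega).
\]
Thus $\|V_n\|\to\|\xi\|_2$. Because the supports shrink, $V_n\weak0$ in $\HH$ and $V_n\to0$ strongly in $L^1(\Omega\times[0,T])$. The latter implies \eqref{eq:KP}-(ii). Finally, $\kappa(V_n)\le\lim_n\|V_n\|=\|\xi\|_2$, and \eqref{eq:ball} gives the reverse inequality.

\smallskip\noindent\emph{2. Proof of (b).}
Take $\zeta_n=\one_A$. Since $f_n\weak0$, we have $\bar f_n\to0$ uniformly, and \eqref{eq:close} gives the convergence of $W_n$. By the monotonicity of $q$, there are functions $c_n$ with values in $[-\infty,\infty]$ such that $A=\{Z_n>c_n(B_n)\}$ a.s. Therefore
\[
\Ex[\one_AZ_n\mid B_n]=\Phi'(c_n(B_n))=\psi\big(\Pb(A\mid B_n)\big),\qquad\psi=\Phi'\circ\Phi^{-1}.
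\]
The function $\psi$ vanishes at $0$ and $1$. On $(0,1)$ it is positive, and it is concave because $\psi''=-1/\psi$. As $B_n$ is a function of $W$, Jensen's inequality gives
\[
\Ex\Big[\one_A\int_0^Tf_n\,\d W_n\Big]=\Ex[\one_AZ_n]\ge\Ex\,\psi\big(\Pb(A\mid W)\big).
\]
The right side is positive, since $A\notin\cG_T$.
\end{proof}

\begin{remark}
No rate of convergence of $W_n$ can exclude a defect, because one can occur with $W_n=W$. Let $\eta$ be a symmetric sign independent of $W$. Take $f_n$ as in Theorem \ref{thm:optimal}(b), and $\Gamma_n=\int_0^Tf_n\,\d W$. Then $\eta_n=\eta\operatorname{sgn}\Gamma_n$ is independent of $W$. The integrand $V_n=\eta_nf_n$ is predictable in the filtration generated by $\eta_n$ and $W$, and $V_n\weak0$ in $\HH$. However,
\[
\Ex\Big[\eta\int_0^TV_n\,\d W\Big]=\Ex|\Gamma_n|=\sqrt{2/\pi}.
\]
\end{remark}

\section{Stochastic transport equations}\label{sec:ste}

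We return to \eqref{eq:intro-spde}, posed on $\T^d$. Here $W_n$ and $W$ are finite dimensional or cylindrical Wiener processes satisfying \eqref{eq:noise}. Fix $p\ge2$, and put $p'=p/(p-1)$ and $p''=p/(p-2)$, with $p''=\infty$ if $p=2$. The coefficients $b$ and $f$ are deterministic.

A \emph{weak solution} of
\begin{equation}\label{eq:linear}
\d u+\Div(bu)\,\d t=f\,\d t+\ep\Delta u\,\d t+g\,\d W,\qquad u(0)=u_0,
\end{equation}
is a predictable $u\in L^\infty(0,T;L^p(\Omega\times\T^d))$ such that, for every $\varphi\in C^\infty(\T^d)$ and a.e.\ $(\omega,t)$,
\begin{align*}
\int_{\T^d}(u(t)-u_0)\varphi\,\d x
&=\int_0^t\!\!\int_{\T^d}\big(ub\cdot\nabla\varphi+f\varphi+\ep u\Delta\varphi\big)\,\d x\,\d s\\
&\quad+\int_0^t\!\!\int_{\T^d}g\varphi\,\d x\,\d W.
\end{align*}

\begin{theorem}\label{thm:ste}
Let $u_n$ be weak solutions of \eqref{eq:intro-spde}, with $\cF^n_0$-measurable data $u_{0,n}$, that are bounded in $L^\infty(0,T;L^p(\Omega\times\T^d))$. Suppose that
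\begin{itemize}
\item[(i)] $\sigma_n:[0,T]\times\T^d\times\R\to\ell^2(J)$ are measurable and $L$-Lipschitz in the last variable, $|\sigma_n(t,x,0)|\le L$, and $\sigma_n\to\sigma$ pointwise;
\item[(ii)] $b_n,b\in L^1_tW^{1,p'}_x$ and $\Div b_n,\Div b\in L^1_tL^\infty_x$;
\item[(iii)] $b_n\to b$ in $L^1_tL^{p'}_x$ and $\Div b_n\to\Div b$ in $L^1_tL^{p''}_x$;
\item[(iv)] $f_n\to f$ in $L^1_tL^2_x$, $u_{0,n}\to u_0$ in $L^2(\Omega\times\T^d)$, and $0\le\ep_n\to0$.
\end{itemize}
Then
\begin{equation}\label{eq:limit}
\d u+\Div(bu)\,\d t=f\,\d t+\sigma(t,x,u)\,\d W,\qquad u(0)=u_0,
\end{equation}
has a unique weak solution $u$ in the filtration generated by $u_0$ and $W$. Moreover, $u_n\to u$ strongly in $L^q(\Omega\times[0,T]\times\T^d)$ for $q=2$ and for all $1\le q<p$.
\end{theorem}

This extends \cite[Theorem 4.1]{KP}, whose hypotheses give the uniform bound on $u_n$ by the energy estimate proved there. We do not assume that $u_n$ converges weakly, that any weak limit is predictable, or that $\sigma\in C^{1,1}$, and we allow $p=2$. The proof uses the following energy balance.

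\begin{lem}\label{lem:energy}
Let $u$ be a weak solution of \eqref{eq:linear} with $\ep\ge0$. Assume that $b$ is as in (ii), $f\in L^1_tL^2_x$, $u_0\in L^2_{\omega,x}$, and $g\in L^2_{\omega,t,x}$ is predictable. Then, for a.e.\ $t$,
\[
\Ex\int_{\T^d}u(t)^2\,\d x\le\Ex\int_{\T^d}u_0^2\,\d x+\Ex\int_0^t\!\!\int_{\T^d}\big(2fu-u^2\Div b+|g|^2\big)\,\d x\,\d s,
\]
with equality if $\ep=0$.
\end{lem}

\begin{proof}
Let the subscript $\delta$ denote spatial mollification. Then $u_\delta$ solves \eqref{eq:linear} with data $(u_0)_\delta$, noise coefficient $g_\delta$ and source $f_\delta+r^\delta$, where $r^\delta=\Div(bu_\delta)-(\Div(bu))_\delta$. The commutator lemma (\cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{Lions}) states that, for fixed $(\omega,t)$,
\[
\|r^\delta\|_{L^1_x}\le C\|b\|_{W^{1,p'}_x}\|u\|_{L^p_x},\qquad\|r^\delta\|_{L^1_x}\to0.
\]
By dominated convergence, $r^\delta\to0$ in $L^1_{\omega,t,x}$.

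Let $\eta_\ell(v)=2\ell^2\big((1+v^2/\ell^2)^{1/2}-1\big)$. Then $0\le\eta_\ell\le v^2$, $|\eta_\ell'|\le2(|v|\wedge\ell)$ and $0\le\eta_\ell''\le2$. Apply It\^o's formula to $\eta_\ell(u_\delta)$, integrate in $x$, and take expectations. The martingale has mean zero, and the viscous term is nonpositive. Letting $\delta\downarrow0$ gives
\begin{align*}
\Ex\int_{\T^d}\big(\eta_\ell(u(t))-\eta_\ell(u_0)\big)\,\d x
\le\Ex\int_0^t\!\!\int_{\T^d}\Big(&\eta_\ell'(u)f-\big(u\eta_\ell'(u)-\eta_\ell(u)\big)\Div b\\
&+\tfrac12\eta_\ell''(u)|g|^2\Big)\,\d x\,\d s,
\end{align*}
with equality if $\ep=0$. Now let $\ell\uparrow\infty$, using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ste}]
Take $\cI=\sigma(u_0)$, so that \eqref{eq:initial} and \eqref{eq:chaos} hold. Write $g_n=\sigma_n(t,x,u_n)$ and $\lambda(t)=\|\Div b(t)\|_{L^\infty_x}+2L^2$. Lemma \ref{lem:energy}, applied to the difference of two solutions of \eqref{eq:limit}, and Gronwall's inequality give uniqueness. It therefore suffices to show that every subsequence of $u_n$ has a further subsequence converging strongly to a solution.

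\smallskip\noindent\emph{1. The conditioned limit equation.}
Along a subsequence, $u_n\weak\tilde u$ in $L^p_{\omega,t,x}$ and $g_n\weak\tilde g$ in $L^2_{\omega,t,x}$. Define
\[
u=\Ex[\tilde u\mid\cG_T],\qquad g=\Ex[\tilde g\mid\cG_T].
\]
Then $u\in L^\infty_tL^p_{\omega,x}$. By the uniform bound on $u_n$ and density,
\begin{equation}\label{eq:tested}
\Ex\int_0^T\!\!\int_{\T^d}(u_n-u)\phi\,\d x\,\d t\to0,\qquad
\Ex\int_0^T\!\!\int_{\T^d}(g_n-g)\cdot\gamma\,\d x\,\d t\to0
\end{equation}
for all $\cG_T$-measurable $\phi\in L^1_tL^{p'}_{\omega,x}$ and $\gamma\in L^2_{\omega,t,x}$.

Apply Theorem \ref{thm:main}(c) to $e_1\int\varphi u_n\,\d x$ and to $\int\varphi g_n\,\d x$, with $\varphi$ running through a basis of $L^2(\T^d)$. This shows that $u$ and $g$ are $\{\cG_t\}$-predictable.

Now test the weak formulation for $u_n$ against $Y\theta(t)$, where $Y\in L^\infty(\cG_T)$ and $\theta\in L^\infty(0,T)$. The stochastic term converges by Theorem \ref{thm:main}(c) and dominated convergence in $t$. The other terms converge by \eqref{eq:tested}, (iii) and (iv). Hence $u$ solves \eqref{eq:linear} with $\ep=0$.

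\smallskip\noindent\emph{2. Strong convergence.}
The functions $y_n(t)=\Ex\|u_n(t)-u(t)\|_{L^2_x}^2$ are uniformly bounded. We may assume that they converge weakly-$\star$ in $L^\infty(0,T)$ to some $y\ge0$. We have
\begin{equation}\label{eq:squares}
u_n^2-u^2=(u_n-u)^2+2u(u_n-u).
\end{equation}
By \eqref{eq:tested}, the functions $\Ex\|u_n(t)\|_{L^2_x}^2-\Ex\|u(t)\|^2_{L^2_x}$ also converge weakly-$\star$ to $y$.

Subtract the energy equality for $u$ from the energy inequality for $u_n$. The initial and forcing terms cancel in the limit, by (iv) and \eqref{eq:tested}. In the transport term, (iii) allows us to replace $\Div b_n$ by $\Div b$. Then \eqref{eq:squares} and \eqref{eq:tested} give
\[
\limsup_n\Big|\Ex\int_0^t\!\!\int_{\T^d}(u_n^2-u^2)\Div b\,\d x\,\d s\Big|\le\int_0^t\|\Div b\|_{L^\infty_x}\,y\,\d s.
\]
For the It\^o correction, put $\gamma=\sigma(t,x,u)$, which is $\cG_T$-measurable. Then
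\begin{align*}
|g_n|^2-|g|^2&=|g_n-\gamma|^2-|g-\gamma|^2+2\gamma\cdot(g_n-g)\\
&\le2L^2|u_n-u|^2+2|\sigma_n(t,x,u)-\sigma(t,x,u)|^2+2\gamma\cdot(g_n-g).
\end{align*}
After integration, the last two terms tend to zero, by dominated convergence and by \eqref{eq:tested} respectively.

All these integrated terms are bounded uniformly in $n$ and $t$. Testing against nonnegative functions of $t$ and using Fatou's lemma, we obtain
\[
y(t)\le\int_0^t\lambda(s)y(s)\,\d s\quad\text{for a.e.\ }t.
\]
Gronwall's inequality gives $y=0$, so $u_n\to u$ strongly in $L^2_{\omega,t,x}$. It follows that $g_n\to\sigma(t,x,u)$ strongly, and hence $g=\sigma(t,x,u)$. Thus $u$ solves \eqref{eq:limit}. The remaining exponents follow from H\"older's inequality and the uniform $L^p$ bound.
\end{proof}

\medskip
\noindent\textbf{Declaration of generative AI use.} This manuscript was written by a generative AI system.

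\end{document}
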